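\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{keywords}{Key words and phrases}
\newtheorem*{subject}{Mathematical subject classification (2020)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{The degree of algebraic homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Jackson's theorem for regular mappings into a compact homogeneous space $Y$ with connected stabiliser. In a fixed algebraic homotopy class, $L$-Lipschitz mappings have regular approximations of degree $O(L^{p/(p-1)})$, where $p$ is the least even number for which $\pi_p(Y)$ is infinite. This exponent is optimal among approximations with bounded denominators. If there is no such $p$, as for odd spheres and all compact Lie groups, the bound is linear and independent of the class, and the least degree in a class is comparable to the least Lipschitz constant. For even spheres in the stable range it is comparable to the square of that constant.
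\end{abstract}

\begin{keywords}
Real algebraic variety, regular map, homogeneous space, Jackson's theorem, quantitative homotopy theory.
\end{keywords}

\begin{subject}
14P25, 41A20, 41A25, 55Q05.
\end{subject}

\section{Introduction}
We use the language of real algebraic sets and \emph{regular mappings} from \cite{BCR}. Following \cite{Ban}, a homotopy class is called \emph{algebraic} if it contains a regular mapping.

Bochnak and Kucharz \cite[Theorem 1.1]{BK} proved that a continuous mapping into a homogeneous space of a linear real algebraic group is a limit of regular ones as soon as its homotopy class is algebraic. This is the Weierstrass theorem for such targets. The present paper asks how large the degree of the approximations has to be. For real valued functions the answer is Jackson's theorem: an $L$-Lipschitz function is within $\eps$ of a polynomial of degree $O(L/\eps)$. For homogeneous targets, the sharp or nearly sharp results we know of concern polynomial loops in $\mathrm{SU}(k)$ \cite{OS} and polynomial self-mappings of even spheres with a given Brouwer degree \cite{QT}. We treat domains of any dimension and find that the answer depends on the rational homotopy groups of the target.

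We first fix the notation. Throughout, $X$ is a compact non-singular real algebraic set, $G$ is a compact connected Lie group, and $Y=G/H$ is an orbit in an orthogonal representation of $G$. We assume that $H$ is connected, which is automatic when $Y$ is simply connected. The orbit $Y$ is a non-singular algebraic set. Its polynomial functions are the continuous functions whose $G$-translates span a finite dimensional space, so they do not depend on the representation.

A regular mapping $g:X\to Y$ can be written as $P/Q$, where $P$ is a polynomial mapping and $Q$ is a polynomial without zeros on $X$. We call $\max(\deg P,\deg Q)$ the degree of the fraction, and write $\deg g$ for its least possible value. For an algebraic class $\alpha$ we put
\[
\deg\alpha:=\max\Big(1,\min_{g\in\alpha\text{ regular}}\deg g\Big),\qquad
\Lip\alpha:=\max\Big(1,\inf_{f\in\alpha}\Lip f\Big).
\]
Let $p(Y)$ be the least positive even number $p$ such that $\pi_p(Y)$ is infinite, and let $p(Y):=\infty$ if there is none. Thus $p(\s^k)=k$ for even $k$, and $p(Y)=2$ for complex flag manifolds. For odd spheres, compact connected Lie groups, and complex and quaternionic Stiefel manifolds we have $p(Y)=\infty$. In all statements $L\geq1$ and $0<\eps\leq1$.

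When $p(Y)=\infty$, Jackson's theorem holds with one constant for all algebraic classes.

\begin{thm}\label{thm_linear}
Suppose that $p(Y)=\infty$. There is a constant $C=C(X,Y)$ such that every $L$-Lipschitz mapping $X\to Y$ in an algebraic class is within $\eps$ of a regular mapping of degree at most $CL/\eps$. Moreover, every algebraic class $\alpha$ satisfies
\[
C^{-1}\Lip\alpha\leq\deg\alpha\leq C\Lip\alpha .
\]
\end{thm}

For these targets the algebraic complexity of a class therefore agrees with the geometric complexity introduced by Gromov \cite{Gro}. For instance, if $k$ is odd, the least degree of a regular self-mapping of $\s^k$ of Brouwer degree $D$ has order $|D|^{1/k}$.

The theorem does not follow by tracking constants in \cite{BK}. That proof cuts a homotopy into small steps, each of which adds to the degree, and the number of steps is unbounded as $L$ grows. The homotopies of \cite{CDMW} lead in this way only to the bound $O(L^2)$ for a fixed $\eps$.

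For the remaining targets a different exponent appears.

\begin{thm}\label{thm_general}
Suppose that $p=p(Y)<\infty$, and let $\alpha$ be an algebraic class. There is a constant $C=C(X,Y,\alpha)$ such that every $L$-Lipschitz mapping in $\alpha$ is within $\eps$ of a regular mapping $P/Q$ of degree at most $CL^{p/(p-1)}/\eps$, with $1\leq Q\leq C$ on $X$.
\end{thm}

The exponent in this statement cannot be lowered for any such $Y$.

\begin{thm}\label{thm_sharp}
Suppose that $p=p(Y)<\infty$, and let $X=(\s^1)^p$. There are $\eps>0$ and null-homotopic $L$-Lipschitz mappings $f_L:X\to Y$ with the following property. For each $\kappa\geq1$ there is $c>0$ such that, for large $L$, every regular mapping $P/Q$ within $\eps$ of $f_L$ which satisfies $1\leq Q\leq\kappa$ has degree at least $cL^{p/(p-1)}$. If $p=2$, the assumption on $Q$ is unnecessary.
\end{thm}

In particular, approximation of $L$-Lipschitz mappings into $\s^2$ or a complex flag manifold can require degree $L^2$, even in the trivial class. For even spheres of higher dimension the same exponent appears once the class is allowed to vary.

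\begin{thm}\label{thm_even}
Let $k$ be even and let $\dim X\leq 2k-2$. There is a constant $C=C(X,k)$ such that every $L$-Lipschitz mapping $X\to\s^k$ in an algebraic class is within $\eps$ of a regular mapping of degree at most $CL^2/\eps$. Moreover, every algebraic class $\alpha$ satisfies
\[
C^{-1}(\Lip\alpha)^2\leq\deg\alpha\leq C(\Lip\alpha)^2 .
\]
\end{thm}

The closest earlier result is due to Qian and Tang \cite[Theorem 1.2]{QT}: for even $k$, the least degree of a polynomial self-mapping of $\s^k$ of Brouwer degree $D$ has order $|D|^{2/k}$.

Our starting point is the proof of \cite[Theorem 1.4]{Ban}. There a class is shown to be algebraic by factoring it through an open subset of Euclidean space, using the classical regular mapping $\R^{k+1}\setminus\{0\}\to\s^k$ of Brouwer degree $2$ for odd $k$. In Section \ref{sec_groups} we construct a substitute for this mapping for every compact connected Lie group, including the exceptional ones. Its homotopy fibre has finite homotopy groups. This lets us use the controlled obstruction theory of Ferry and Weinberger \cite{FW} and of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} to replace a long homotopy by one large step and boundedly many small ones. The lower bounds come from positive currents on the complexification.

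Two limits of the results should be stated. They do not decide which classes are algebraic, and so do not settle Conjecture I of \cite{BK}. Also, for $p>2$ we do not know whether Theorem \ref{thm_sharp} holds without the bound on $Q$.

\section{Preliminaries}
Unless stated otherwise, $C$ denotes positive constants which depend only on $X$, $Y$ and auxiliary choices fixed once. The parameters $\Lambda$ and $d$ are at least $1$. Differential forms carry the supremum norm, and we fix a norm on $H^*(X;\R)$.

\begin{thm}[Jackson, see \cite{NS}]\label{jackson}
Every $\Lambda$-Lipschitz function on $X$ is within $\eps$ of a polynomial of degree at most $C\Lambda/\eps$.
\end{thm}
This reduces to the case of a ball by extending the function. We will also use the fact that every exact smooth form $\beta$ on $X$ has a primitive of norm at most $C\|\beta\|$. One can take the primitive given by Hodge theory, since the corresponding integral kernel has an integrable singularity.

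\begin{obs}\label{composition}
Let $\Phi$ be a fixed regular mapping on a Zariski locally closed subset $W$ of a product of Euclidean spaces. Let $g_j=P_j/Q_j$ be fractions of degree at most $d$ such that $(g_1,\dots,g_r)$ maps $X$ into a fixed compact subset of $W$. Then $\Phi(g_1,\dots,g_r)$ is a fraction $P/Q$ of degree at most $Cd$. If $1\leq Q_j\leq C$ for all $j$, we can arrange that $1\leq Q\leq C$, with a larger constant.
\end{obs}
\begin{proof}
Write $\Phi$ as a fraction whose denominator is positive on $W$ \cite[Proposition 3.2.3]{BCR}. Substitute the $g_j$ and clear denominators using a fixed power of $Q_1\cdots Q_r$.
\end{proof}

\begin{lem}\label{bezout}
For $x\in H^q(Y;\R)$ there is a constant $C$ such that $|g^*x|\leq Cd^q$ for every regular mapping $g:X\to Y$ of degree at most $d$.
\end{lem}
\begin{proof}
The homology of $X$ is generated by semialgebraic cycles. It therefore suffices to bound $\int_A|dg_{i_1}\wedge\dots\wedge dg_{i_q}|$ for a fixed compact semialgebraic set $A\subset X$ of dimension $q$. By the area formula, this is the integral over a bounded subset of $\R^q$ of the number of preimages in $A$. For almost every value, these preimages are nondegenerate solutions of $q$ equations of degree at most $d$ on the Zariski closure of $A$. By B\'ezout's inequality there are at most $Cd^q$ of them.
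\end{proof}

The small steps are made as in \cite[Section 2]{BK}.

\begin{obs}\label{spray}
There are a regular mapping $s:\R^l\to G$ and a smooth mapping $\xi$ from a neighbourhood of the diagonal in $Y\times Y$ to $\R^l$ such that $s(\xi(y,y'))\cdot y=y'$.
\end{obs}
\begin{proof}
Take circle subgroups whose Lie algebras span that of $G$, parametrise each by $t\mapsto(1+it)/(1-it)$, and let $s$ be their product. For each $y$ the mapping $v\mapsto s(v)y$ is a submersion at $0$. Restrict it to the orthogonal complement of the kernel of its derivative and apply the inverse function theorem.
\end{proof}

\begin{defi}
A continuous mapping is \emph{$\pi$-finite} if its homotopy fibres have finitely many components and finite homotopy groups. It is \emph{$\pi$-finite up to degree $n$} if this holds in degrees at most $n$.
\end{defi}

Choose classes $c_i\in H^{n_i}(BH;\Z)$ which freely generate the polynomial ring $H^*(BH;\Q)$. The $n_i$ are even, and the resulting mapping $BH\to\prod_iK(\Z,n_i)$ is $\pi$-finite. We also write $c_i$ for the corresponding characteristic class of the bundle $G\to Y$, and we choose a closed form $\omega_i$ on $Y$ representing it.

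\begin{lem}\label{topology}
If $n_i<p(Y)$, then $\omega_i$ is exact. If $p(Y)=\infty$, there is a $\pi$-finite mapping from $Y$ to a finite product of spaces $K(\Z,q_j)$.
\end{lem}
\begin{proof}
The fibration $Y\to BH\to BG$ shows that $\pi_n(BH)\otimes\Q\to\pi_n(BG)\otimes\Q$ is injective for $n<p(Y)$. These spaces are dual to the indecomposables in cohomology. Hence $H^*(BG;\Q)\to H^*(BH;\Q)$ is onto in degrees below $p(Y)$, which gives the first claim.

If $p(Y)=\infty$, it follows that $\pi_*(G)\otimes\Q\to\pi_*(Y)\otimes\Q$ is onto. By multiplying suitable mappings from spheres to $G$, we get a mapping from a product of odd spheres to $Y$ which is an isomorphism on rational homotopy groups. Since $H$ is connected, $Y$ is a simple space, so this mapping is also an isomorphism on rational cohomology. Integral multiples of the exterior generators of $H^*(Y;\Q)$ now define the required mapping.
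\end{proof}

\section{Mappings into compact Lie groups}\label{sec_groups}
Let $e=(1,0,\dots,0)$. For odd $m$ the regular mapping
\[
\rho:\R^{m+1}\setminus\{0\}\to\s^m,\qquad \rho(v):=\frac{2\langle v,e\rangle v}{|v|^2}-e
\]
has Brouwer degree $2$ on $\s^m$. The following proposition is its counterpart for $G$.

\begin{prop}\label{universal}
There are a product $S$ of odd spheres, a Zariski open neighbourhood $U$ of $S$ in its ambient Euclidean space, and a regular mapping $\varphi:U\to G$ whose restriction to $S$ is $\pi$-finite.
\end{prop}
\begin{proof}
We will show that for every non-zero primitive class $x\in H^{2j+1}(G;\Q)$ there is a regular mapping $\s^{2j+1}\to G$ under which $x$ has non-zero pullback. This suffices. Indeed, the primitive classes are dual to $\pi_*(G)\otimes\Q$, so that space then has a basis of regular mappings. Compose each of them with $\rho$ and let $\varphi$ be their product.

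Let $T$ be a maximal torus. The polynomial mapping
\[
q:G/T\times T\to G,\qquad q(gT,t):=gtg^{-1}
\]
has non-zero Brouwer degree, so $q^*x\neq0$. Since $q$ is a homomorphism in $t$ and $x$ is primitive, $q^*x$ lies in $H^{2j}(G/T;\Q)\otimes H^1(T;\Q)$. It is therefore non-zero on the product of a Schubert variety of complex dimension $j$ and a circle subgroup of $T$.

Take a Bott--Samelson resolution $B_j$ of this Schubert variety \cite{Dz}. It is the top of a tower
\[
B_j\to B_{j-1}\to\dots\to B_0=\text{point},
\]
in which each stage is the projectivisation of a complex algebraic vector bundle of rank two and has a section. We regard the $B_i$ as real algebraic sets. The mapping $B_j\to G/T$ is regular, because $G/T$ can be realised as the orbit of the orthogonal projection onto a highest weight line. Splitting the bundles by orthogonal complements, we can write $B_i=\mathbb{P}(\mathcal L\oplus\C)$, where $\mathcal L$ is a real algebraic complex line subbundle of some $B_{i-1}\times\C^r$.

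We construct, by descending induction on $i$, regular mappings
\[
k_i:B_i\times\s^m\to G,\qquad m=2(j-i)+1,\qquad k_i^*x\neq0 .
\]
The mapping $k_j$ is obtained from $q$, and $k_0$ is the one we need. Suppose that $k_i$ is given and $i>0$.

\emph{Step 1.} Write points of $B_i$ over $b\in B_{i-1}$ as $[z:w]$, with $z\in\mathcal L_b$ and $w\in\C$. Let $\sigma(b)$ be the point $w=0$. On $B_i\times(\R^{m+1}\setminus\{0\})$ put
\[
k([z:w],v):=k_i([z:w],\rho(v))\cdot k_i(\sigma(b),\rho(v))^{-1}.
\]
The second factor factors through $B_{i-1}\times\s^m$, whose dimension is less than $2j+1$. As $x$ is primitive, $k^*x\neq0$. Also, $k=1$ where $w=0$.

\emph{Step 2.} The coordinate $\zeta=\bar wz/|z|^2$ identifies $\{z\neq0\}\subset B_i$ biregularly with the total space of $\mathcal L$. In this chart write the matrix $k$ as
\[
k=1+\frac{A(b,\zeta,v)}{D(b,\zeta,v)},
\]
where $A$ and $D$ are polynomial, $D$ has no zeros with $v\neq0$, and $A(b,0,v)=0$. Put
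\[
D_0(b,v):=D(b,0,v),\qquad w(b,v):=|v|^2D_0(b,v)^2 .
\]
On the complement of the zero section in $\mathcal L\oplus\R^{m+1}$ define
\[
k'(b,z,v):=\begin{cases}k([z:w(b,v)],v)&\text{if }v\neq0,\\ 1&\text{if }v=0.\end{cases}
\]
This mapping is regular where $v\neq0$. Where $z\neq0$ we have $\zeta=|v|^2D_0^2z/|z|^2$. Both $A$ and $D-D_0$ lie in the ideal generated by the coordinates of $\zeta$, so
\[
k'=1+\frac{|v|^2D_0A'}{1+|v|^2D_0D'}
\]
with $A'$ and $D'$ regular on $\{z\neq0\}$. Hence $k'$ is regular along $v=0$ as well.

Let $\Sigma$ be the unit sphere bundle of $\mathcal L\oplus\R^{m+1}$. The mapping $(z,v)\mapsto(z/w,v/|v|)$ from $\Sigma\cap\{v\neq0\}$ to $\mathcal L\times\s^m$ is proper. It has degree $\pm1$, as one sees by deforming $w$ linearly to $|v|$. The restriction of $k$ to $B_i\times\s^m$ factors through the one-point compactification of $\mathcal L\times\s^m$. It follows that $k'^*x\neq0$ on $\Sigma$.

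\emph{Step 3.} The vector $v=e$ gives each fibre of $\Sigma$ a base point. We claim that there is a fibrewise based mapping $B_{i-1}\times\s^{m+2}\to\Sigma$ of non-zero degree. Over the $1$-skeleton of $B_{i-1}$ there is one of degree $1$. For $l\geq1$, the obstruction to extending such a mapping from the $l$-skeleton to the next one is a cochain with values in $\pi_{m+2+l}(\s^{m+2})$. This group is finite because $m$ is odd. Precomposition with a self-mapping of $\s^{m+2}$ of degree $N$ multiplies the obstruction by $N$, and the claim follows.

Approximate this mapping by a polynomial mapping into $\C^r\oplus\R^{m+1}$ and project orthogonally onto $\mathcal L\oplus\R^{m+1}$. If the approximation is close, the result avoids the zero section, and its composition with $k'$ can be taken for $k_{i-1}$.
\end{proof}

We fix $S$, $U$ and $\varphi$ for the rest of the paper.

\section{Approximation with controlled degree}
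Fix a smooth triangulation of $X$. Let $X_\Lambda$ be a subdivision whose simplices, enlarged by the factor $\Lambda$, are uniformly bi-Lipschitz to standard ones. An ordering of its vertices makes $X_\Lambda$ a simplicial set. We call a homotopy $X\times[0,1]\to B$ \emph{$\Lambda$-short} if it is $C\Lambda$-Lipschitz in the first variable and $C$-Lipschitz in the second. Every $\Lambda$-Lipschitz mapping to a fixed triangulated closed manifold is joined by a $\Lambda$-short homotopy to a mapping which is simplicial on $X_{C\Lambda}$. For these facts see \cite[Section 2]{CDMW}.

The next lemma is a version of the lifting argument of \cite{FW} and \cite{CDMW}. We prove it using minimal fibrations \cite[Chapter II]{May}.

\begin{lem}\label{lifting}
Fix a simplicial set $Z$, a finite simplicial subset $Z_0$, closed manifolds $E$ and $B$, and mappings
\[
\gamma:E\to|Z|,\qquad q:|Z|\to B,\qquad\mu:E\to B,\qquad \mu\simeq q\gamma .
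\]
Assume that $\gamma$ is $\pi$-finite up to degree $\dim X$, that $q$ is Lipschitz on each simplex, and that $\mu$ is smooth. Suppose that $z:X_\Lambda\to Z_0$ is simplicial and that $|z|\simeq\gamma u_0$ for some $u_0:X\to E$. Then $u_0$ is homotopic to a $C\Lambda$-Lipschitz mapping $u$ such that $\mu u$ and $q|z|$ are joined by a $\Lambda$-short homotopy.
\end{lem}
\begin{proof}
Replace $\gamma$ by a fibration, pass to singular complexes, and pull back to $Z$. This gives a Kan fibration $Z'\to Z$ and a mapping $r:|Z'|\to E$ such that $\gamma r$ is homotopic to the projection. Let $Z''\subset Z'$ be a minimal fibration which is a fibrewise deformation retract. Its fibres are minimal Kan complexes, so by the assumption on $\gamma$ they have finitely many simplices in each dimension up to $\dim X$. Hence the part $Z_1$ of the $(\dim X)$-skeleton of $Z''$ lying over $Z_0$ is finite.

On $|Z_1|$ choose $r_1\simeq r$ which is Lipschitz on each simplex. Choose also a homotopy from $\mu r_1$ to the projection followed by $q$, Lipschitz on each prism. These choices do not depend on $z$ or $\Lambda$.

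The homotopy $|z|\simeq\gamma u_0$ determines a simplicial lift $z':X_\Lambda\to Z'$ with $r|z'|=u_0$. Retract it to a lift $z'':X_\Lambda\to Z_1$ and take $u:=r_1|z''|$.
\end{proof}

A first consequence is the following estimate, which goes back to \cite{Gro}.

\begin{cor}\label{lipschitz}
Suppose that classes $x_j\in H^{q_j}(Y;\Z)$ define a mapping $Y\to\prod_jK(\Z,q_j)$ which is $\pi$-finite up to degree $\dim X$. Then every class $\alpha$ satisfies
\[
\Lip\alpha\leq C\Lambda,\qquad\text{where }\Lambda:=1+\sum_j|\alpha^*x_j|^{1/q_j}.
\]
\end{cor}
\begin{proof}
Represent $\alpha^*x_j$ by a form of norm at most $C\Lambda^{q_j}$. Integration over simplices gives a real cocycle on $X_\Lambda$ bounded by $C$. It equals $b+\delta a$, where $b$ is an integral cocycle representing $\alpha^*x_j$ and $a$ is a real cochain. The integral cocycle $b+\delta\lfloor a\rfloor$ is bounded too. These cocycles define a simplicial mapping into a fixed finite subset of the standard simplicial model of $\prod_jK(\Z,q_j)$. Apply Lemma \ref{lifting} with $E=Y$ and $B$ a point.
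\end{proof}

\begin{lem}\label{powers}
Let $W$ be a connected topological group of finite CW type, and let $E$ be a connected finite complex with abelian fundamental group. Let $\gamma:E\to Z$ be a $\pi$-finite mapping to a connected CW complex, and let $a:W\times E\to Z$ satisfy $a(1,\cdot)=\gamma$. For each $n$ there is $N\geq1$ such that, on the $n$-skeleton of $W\times E$, the mapping $(w,u)\mapsto a(w^N,u)$ lifts through $\gamma$ up to homotopy.
\end{lem}
\begin{proof}
The fundamental group of the homotopy fibre is metabelian, because $\pi_1(E)$ is abelian. The Moore--Postnikov tower of $\gamma$ can thus be refined to consist of a finite covering followed by fibrations with fibres $K(A,j)$, where $A$ is finite abelian. We lift through finitely many stages, relative to $\{1\}\times E$, precomposing with power mappings of $W$ as needed.

After taking a suitable power, the image of $\pi_1(W)$ lies in any given subgroup of finite index. This deals with the covering. At a later stage the obstruction lies in $H^{j+1}(W\times E,\{1\}\times E;A)$, with local coefficients, and in the same way we may assume that $\pi_1(W)$ acts trivially on $A$. If a prime $\ell$ divides $N$, the $N$-th power mapping sends the augmentation ideal of $H^*(W;\Z/\ell)$ into its square. Its iterates therefore vanish on reduced cohomology in any fixed range of degrees. Filtering $A$ by modules of prime exponent and using the K\"unneth formula, we find a power which kills the obstruction.
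\end{proof}

\begin{lem}\label{cosets}
Prescribe classes $\chi_i\in H^{n_i}(X;\R)$. There is a finite set $\mathcal F$ of regular mappings $X\to Y$ with the following property. If $f$ lies in an algebraic class and $f^*[\omega_i]=\chi_i$ for all $i$, then $f\simeq\varphi(u)\cdot f_0$ for some $f_0\in\mathcal F$ and some continuous $u:X\to S$.
\end{lem}
\begin{proof}
Only finitely many principal $H$-bundles on $X$ have the prescribed real characteristic classes. If the pullbacks of $G\to Y$ under $f$ and $f'$ are isomorphic, then $f=g\cdot f'$ for a continuous $g:X\to G$. So the homotopy classes in question lie in finitely many orbits of the group $[X,G]$.

This group is finitely generated and nilpotent \cite[Chapter X]{Wh}. Lemma \ref{powers}, applied to $a(w,u)=w\varphi(u)$, gives $N$ such that every $N$-th power in $[X,G]$ lifts to $S$. By a theorem of Mal'cev \cite[Chapter 6]{Seg}, the $N$-th powers in a finitely generated nilpotent group contain a subgroup $\Gamma$ of finite index. Our classes lie in finitely many $\Gamma$-orbits. Choose one regular mapping from each of these orbits which contains an algebraic class.
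\end{proof}

All the upper bounds are derived from the next proposition. Its constant does not depend on the homotopy classes involved.

\begin{prop}\label{main}
Let $f,f_0:X\to Y$ be smooth $\Lambda$-Lipschitz mappings such that $f\simeq\varphi(u_0)\cdot f_0$ for some $u_0:X\to S$. Suppose that for all $i$
\[
f^*\omega_i-f_0^*\omega_i=d\eta_i,\qquad\|\eta_i\|\leq\Lambda^{n_i-1}.
\]
Then there is a regular mapping $g=P/Q:X\to G$ of degree at most $C\Lambda/\eps$, with $1\leq Q\leq C$, such that $g\cdot f_0$ is within $\eps$ of $f$.
\end{prop}
\begin{proof}
Put $B:=Y\times Y$, $E:=S\times Y$ and $\mu(u,y):=(\varphi(u)y,y)$. By assumption, $F:=(f,f_0)$ lifts through $\mu$ up to homotopy.

\emph{Step 1: a simplicial model.} Fix an ordered smooth triangulation of $B$ and integral cocycles $a_i$ representing $\mathrm{pr}_1^*c_i-\mathrm{pr}_2^*c_i$. Let $Z$ be the simplicial set whose $l$-simplices consist of a simplex $\sigma:\Delta^l\to B$ and normalised cochains
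\[
b_i\in C^{n_i-1}(\Delta^l;\Z),\qquad\delta b_i=\sigma^*a_i .
\]
Then $Z\to B$ is a principal Kan fibration with group $K=\prod_iK(\Z,n_i-1)$, and $|Z|$ is the homotopy fibre product of two copies of $Y$ over $\prod_iK(\Z,n_i)$. The homotopy fibre product over $BH$ is $(G\times G)/H\cong G\times Y$, which maps to $B$ by $(g,y)\mapsto(gy,y)$. Hence $\mu$ factors up to homotopy as
\[
E\longrightarrow G\times Y\longrightarrow|Z|\longrightarrow B .
\]
The first arrow is $\pi$-finite by Proposition \ref{universal}. The second is $\pi$-finite because $BH\to\prod_iK(\Z,n_i)$ is. Let $\gamma:E\to|Z|$ be their composition.

Let $F':X_{C\Lambda}\to B$ be a simplicial approximation of $F$, and let $h$ be a $\Lambda$-short homotopy between them. Order the vertices of $X_{C\Lambda}$ so that $F'$ is monotone. A simplicial lift of $F'$ to $Z$ is a family $b=(b_i)$ of integral cochains with $\delta b_i=F'^*a_i$. Since $F'$ lifts to $E$ up to homotopy, there is such a family $b^0$ for which $(F',b^0)$ lifts through $\gamma$ up to homotopy.

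Apply Lemma \ref{powers} to the action of $|K|$ on $|Z|$. We obtain $N$, depending only on $X$ and $Y$, such that
\begin{equation}\label{allowed}
(F',\,b^0+Ny+\delta v)
\end{equation}
lifts through $\gamma$ up to homotopy for all families of integral cocycles $y$ and integral cochains $v$.

\emph{Step 2: a bounded lift.} We show that the cochains in (\ref{allowed}) can be chosen bounded by $C$. Fix $i$ and omit it from the notation. For a form $\beta$, let $I\beta$ be the cochain obtained by integration over simplices. Put $\Omega:=\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$, and write $a=I\Omega+\delta w$ with a fixed real cochain $w$ on $B$. By Stokes' theorem,
\[
F'^*I\Omega=IF^*\Omega+\delta t,\qquad t(\tau):=\pm\int_{\tau\times[0,1]}h^*\Omega .
\]
The cochain $t$ is bounded because $h$ is $\Lambda$-short, and $I\eta$ is bounded by the assumption on $\eta$. Therefore
\[
b^\R:=I\eta+t+F'^*w
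\]
is a bounded real cochain with $\delta b^\R=F'^*a$.

Fix closed forms $\nu_l$ whose classes form a basis of the integral lattice in $H^{n_i-1}(X;\R)$. The real cocycle $b^\R-b^0$ can be written as
\[
b^\R-b^0=\sum_lr_lI\nu_l+Ny+\delta v',
\]
where $0\leq r_l<N$, $y$ is an integral cocycle and $v'$ is a real cochain. Then
\[
b^0+Ny+\delta\lfloor v'\rfloor=b^\R-\sum_lr_lI\nu_l-\delta\big(v'-\lfloor v'\rfloor\big)
\]
is bounded, as required.

\emph{Step 3: approximation.} The bounded lift takes values in a fixed finite subset of $Z$. Lemma \ref{lifting} gives a $C\Lambda$-Lipschitz mapping $(u,f_1):X\to S\times Y$ and a $\Lambda$-short homotopy from $(\varphi(u)f_1,f_1)$ to $(f,f_0)$. Its two components yield a $\Lambda$-short homotopy from $\varphi(u)f_0$ to $f$. Cut this homotopy into a fixed number $r$ of steps, small enough for Observation \ref{spray} to apply. We get an identity
\[
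f=s(\xi_r)\cdots s(\xi_1)\,\varphi(u)\cdot f_0
\]
with bounded $C\Lambda$-Lipschitz mappings $\xi_j:X\to\R^l$.

By Theorem \ref{jackson}, we can approximate $u$ and the $\xi_j$ within $\eps/C$ by polynomial mappings $\widetilde u$ and $\widetilde\xi_j$ of degree at most $C\Lambda/\eps$. The values of $\widetilde u$ lie in a fixed compact neighbourhood of $S$ in $U$. By Observation \ref{composition}, the mapping $g:=s(\widetilde\xi_r)\cdots s(\widetilde\xi_1)\varphi(\widetilde u)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_linear} and \ref{thm_general}]
Let $f$ be $L$-Lipschitz and lie in an algebraic class. After an arbitrarily small perturbation it is smooth and $CL$-Lipschitz. Choose $f_0\in\mathcal F$ as in Lemma \ref{cosets}. If $p(Y)=\infty$, all the $\omega_i$ are exact, so one set $\mathcal F$ serves for all algebraic classes. Otherwise $\mathcal F$, and with it the constants below, may depend on $\alpha$.

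If $n_i<p(Y)$, write $\omega_i=d\sigma_i$ using Lemma \ref{topology}. Then $\eta_i:=f^*\sigma_i-f_0^*\sigma_i$ has norm at most $CL^{n_i-1}$. If $n_i\geq p=p(Y)$, the exact form $f^*\omega_i-f_0^*\omega_i$ has a primitive of norm at most
\[
CL^{n_i}\leq C\big(L^{p/(p-1)}\big)^{n_i-1}.
\]
Thus Proposition \ref{main} applies with $\Lambda=CL$ when $p(Y)=\infty$, and with $\Lambda=CL^{p/(p-1)}$ otherwise. The regular mapping $g\cdot f_0$ is the desired approximation.

Let $p(Y)=\infty$. Taking $\eps$ so small that $\eps$-close mappings into $Y$ are homotopic, we get $\deg\alpha\leq C\Lip\alpha$. The opposite inequality follows from Lemma \ref{topology}, Corollary \ref{lipschitz} and Lemma \ref{bezout}.
\end{proof}

\section{Lower bounds for the degree}\label{sec_lower}
In this section $p=p(Y)=2m$ is finite. Choose an element $a\in\pi_p(Y)$ of infinite order. Since $\pi_p(G)$ is finite, its image in $\pi_p(BH)$ has infinite order as well. The components of Chern characters of representations span $H^*(BH;\Q)$. So there is a unitary representation $V$ of $H$ such that $\mathrm{ch}_m(G\times_HV)$ is non-zero on $a$. If $m=1$, we replace $V$ by its determinant.

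Embed $G\times_HV$ equivariantly in $Y\times\C^r$, where $\C^r$ is a unitary representation of $G$. The orthogonal projection $\Pi(y)$ onto the fibre over $y$ is polynomial in $y$ and defines a mapping from $Y$ to a complex Grassmannian $\Gr$. Let $\Omega$ be the invariant $(m,m)$-form on $\Gr$ representing $\mathrm{ch}_m$, and let $\omega$ be its pullback to $Y$.

Treating the components of $X$ separately, assume that $X$ is irreducible. Fix a smooth complex projective variety $\mathbf X$, obtained by resolving the singularities of the projective closure of the complexification of $X$. If $g=P/Q:X\to Y$ has degree at most $d$, then $\Pi\circ g$ extends holomorphically, as an idempotent matrix, to the complex points where $Q\neq0$. Its image defines a rational mapping $\widehat g:\mathbf X\dashrightarrow\Gr$, which is holomorphic near $X$. Taking minors, we see that the Pl\"ucker coordinates of $\widehat g$ are polynomials of degree at most $Cd$.

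\begin{lem}\label{mass}
The form $\widehat g^*\Omega$ extends to a closed current $\Theta$ on $\mathbf X$. Its coefficients are dominated by the trace measure of a closed positive $(m,m)$-current $\Theta^+$ of total mass at most $Cd^m$.
\end{lem}
\begin{proof}
Let $\pi:\mathbf X'\to\mathbf X$ resolve the indeterminacy of $\widehat g$. Let $\beta$ be a multiple of the Fubini--Study form on $\Gr$, large enough for $\beta^m\pm\Omega$ to be strongly positive. Put $\Theta:=\pi_*\widehat g^*\Omega$ and $\Theta^+:=\pi_*\widehat g^*\beta^m$. The currents $\Theta^+\pm\Theta$ are positive, which gives the domination up to a constant factor.

On $\mathbf X'$, let $M$ and $D$ be the pullbacks of the hyperplane classes of $\Gr$ and of the projective space containing $X$. Let $A$ be the pullback of a fixed ample class on $\mathbf X$. These classes are nef, and $CdD-M$ is effective. Replacing one factor at a time, we obtain, with $n=\dim X$,
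\[
M^mA^{n-m}\leq(Cd)^mD^mA^{n-m}.
\]
This bounds the mass of $\Theta^+$.
\end{proof}

The cohomology class of $\Theta$ has norm at most $Cd^m$ and restricts to $g^*[\omega]$ on $X$. We conclude the following; for polynomial self-mappings of even spheres compare \cite[Lemma 3.1]{QT}.

\begin{cor}\label{closed}
A regular mapping $g:X\to Y$ of degree at most $d$ satisfies $|g^*[\omega]|\leq Cd^{p/2}$.
\end{cor}

For null-homotopic mappings we need a local estimate.

\begin{prop}\label{local}
Let $X=(\s^1)^p=(\R/2\pi\Z)^p$, and let $\chi$ be a smooth function on $X$. Let $g=P/Q:X\to Y$ have degree at most $d$. If $p>2$, assume that $1\leq Q\leq\kappa$. Then
\[
\Big|\int_X\chi\,g^*\omega\Big|\leq Cd^{p-1},\qquad\int_X|dg|^{p-1}\leq Cd^{p-1},
\]
where $C$ may depend on $\chi$ and $\kappa$.
\end{prop}
\begin{proof}
Suppose first that $p=2$, so that $\Pi\circ g$ has rank one. Clear its denominator and divide a non-zero column by the greatest common divisor of its entries in the ring of Laurent polynomials. We obtain a vector $v$ of Laurent polynomials of degree at most $Cd$, of which every column is a multiple. At each point of $X$ some column is non-zero, so $v$ has no zeros on $X$. Hence $g^*\omega=d\big((v/|v|)^*\vartheta\big)$ for a fixed $1$-form $\vartheta$ on the unit sphere of $\C^r$.

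On each coordinate circle, $v/|v|$ meets almost every real linear hyperplane at most $Cd$ times. By Crofton's formula it has length at most $Cd$ there. Integration by parts gives the first inequality. The second follows in the same way, since on each coordinate circle a component of $g$ takes almost every value at most $2d$ times.

Now let $m\geq2$. We work on the complexification $(\C/2\pi\Z)^p\subset\mathbf X$, with coordinates $x+iy$. Bernstein's inequality for trigonometric polynomials shows that $|Q|\geq1/2$ and $|P|\leq C$ on the tube $|y|\leq2r_0$, where $r_0=1/(Cd)$. By Cauchy's estimates, $|dg|\leq Cd$ on $X$, which is the second inequality. They also give
\begin{equation}\label{near}
|\Theta|\leq Cd^p\qquad\text{for }|y|\leq r_0 .
\end{equation}

To estimate $\Theta$ farther away, put
\[
M(r):=\int_{|y|<r}\Theta^+\wedge(dd^c|y|^2)^m .
\]
The function $|y|$ is a continuous plurisubharmonic exhaustion. By Demailly's formula for generalised Lelong numbers \cite[Chapter III, Section 5]{Dem},
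\[
M(r)=(2r)^m\int_{|y|<r}\Theta^+\wedge(dd^c|y|)^m ,
\]
and the last integrand is a positive measure. So $M(r)/r^m$ is non-decreasing, and Lemma \ref{mass} gives $M(r)\leq Cd^mr^m$ for $r\leq2$.

Choose a smooth $p$-form $\psi$ in the variables $y$, supported in the open unit ball and with integral $1$. Let $\psi_r$ be its pullback under $y\mapsto y/r$, and put $J(r):=\langle\Theta,\chi(x)\psi_r(y)\rangle$. We have $\psi_r-\psi_{2r}=d\sigma_r$, where $\sigma_r$ is supported in $|y|<2r$ and $\|\sigma_r\|\leq Cr^{1-p}$. Since $\Theta$ is closed, for $r\leq1$ we get
\[
|J(r)-J(2r)|=|\langle\Theta,d\chi\wedge\sigma_r\rangle|\leq Cr^{1-p}M(2r)\leq Cd^mr^{1-m}.
\]
Also $|J(r)|\leq Cd^m$ for $1\leq r\leq2$. Summing over $r=2^lr_0$ and using $m\geq2$, we obtain
\[
|J(r_0)|\leq Cd^mr_0^{1-m}\leq Cd^{p-1}.
\]
Up to sign, $J(r_0)$ is an average of the integrals of $\chi\Theta$ over the tori $X+iy$ with $|y|\leq r_0$. By Stokes' theorem and (\ref{near}), each of them differs from $\int_X\chi g^*\omega$ by at most $Cr_0d^p\leq Cd^{p-1}$.
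\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
We use mappings with opposite local degrees on two halves of the domain, as in the introduction of \cite{CDMW}. Represent $a$ by a smooth mapping of a cube which is constant near the boundary. Divide $X$ into $(2l)^p$ equal cubes. Define $f$ to be a rescaled copy of $a$ on each cube with $0\leq x_1\leq\pi$, and extend it to be even in $x_1$. Then $f$ is $Cl$-Lipschitz. It is null-homotopic, because it factors through the collapse $X\to\s^p$ and the two halves cancel in $\pi_p(Y)$. For $\chi=\sin x_1$ we have
\[
\int_X\chi f^*\omega=c_0l^p+O(l^{p-1}),\qquad c_0\neq0 .
\]

Let $\eps$ be small, and let $g$ be a fraction of degree $d$ as in the theorem, within $\eps$ of $f$. Projecting the linear homotopy onto $Y$ gives $f^*\omega-g^*\omega=d\eta$, with $|\eta|\leq C(|df|+|dg|)^{p-1}$ pointwise. Integration by parts and Proposition \ref{local} yield
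\[
l^p\leq C\big(l^{p-1}+d^{p-1}\big).
\]
Thus $d\geq cl^{p/(p-1)}$ for large $l$. Take $l=\lfloor L/C\rfloor$ to define $f_L$, using a constant mapping if $l=0$.
\end{proof}

\section{Mappings into even spheres}
Let $k=2m$. We write points of $\s^k$ as $(s,z)\in\R\times\C^m$, so that $e=(1,0)$, and we put $V:=\{s\geq1/2\}$. Let $\nu$ be the volume form of $\s^{k-1}$ of integral $1$, pulled back by $z/|z|$. Choose a smooth function $\tau(s)$ equal to $0$ for $s\leq-1/2$ and to $1$ for $s\geq1/2$. Then $\omega_0:=d\tau\wedge\nu$ represents a generator of $H^k(\s^k;\Z)$.

The polynomial joins and suspensions in the next proof are those of Qian and Tang \cite[Sections 2 and 4]{QT}, which extend a construction of Turiel \cite{Tur}. We repeat the formulas because we need the additional estimate on forms.

\begin{lem}\label{selfmaps}
Let $a_1,\dots,a_m$ be odd integers with $|a_j|\leq b$. There is a polynomial mapping $\psi:\s^k\to\s^k$ of Brouwer degree $a_1\cdots a_m$, whose degree and Lipschitz constant are at most $Cb$, such that $\psi(V)\subset V$ and
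\[
\psi^*\omega_0=d\eta+\beta,\qquad\|\eta\|,\|\beta\|\leq Cb^{k-1}.
\]
\end{lem}
\begin{proof}
We first construct a real homogeneous polynomial mapping $F:\C^m\to\C^m$ of odd degree $n=1+\sum_j(|a_j|-1)$, with $|F(z)|=|z|^n$ and Brouwer degree $a_1\cdots a_m$ on the unit sphere. In one variable take a power of $z$ or $\bar z$.

Given two such mappings $F_1,F_2$, of odd degrees $n_1,n_2$, put
\[
I(t):=c\int_0^tx^{n_1-1}(1-x)^{n_2-1}dx,\qquad I(1)=1 .
\]
This polynomial is increasing on $\R$, so $I/t^{n_1}$ and $(1-I)/(1-t)^{n_2}$ are positive polynomials. Write them as $|A_1|^2$ and $|A_2|^2$ with $A_1,A_2\in\C[t]$. The mapping
\[
(z_1,z_2)\mapsto\big(A_1(|z_1|^2)F_1(z_1),\,A_2(|z_1|^2)F_2(z_2)\big)
\]
preserves the unit sphere and is homotopic there to the join of $F_1$ and $F_2$. Powers of $|z_1|^2+|z_2|^2$ make it homogeneous of degree $n_1+n_2-1$. This gives $F$ by induction.

Now put $R(s):=c\int_0^s(1-x^2)^{n-1}dx$, with $R(1)=1$. As before, $1-R^2=(1-s^2)^n|A(s)|^2$ for some $A\in\C[s]$ without real zeros. Define
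\[
\psi(s,z):=(R(s),A(s)F(z)).
\]
This mapping has degree at most $2n-1$ and is homotopic to the suspension of $F$. By Bernstein's inequality on great circles, $\psi$ and $F|_{\s^{k-1}}$ are $Cb$-Lipschitz. Concavity gives $R(s)\geq s$ on $[0,1]$. Hence $\psi(V)\subset V$, and $\tau\circ R-\tau$ vanishes for $|s|\geq1/2$. Finally,
\[
\psi^*\omega_0=d(\tau\circ R)\wedge F^*\nu=d\big((\tau\circ R-\tau)F^*\nu\big)+d\tau\wedge F^*\nu ,
\]
and $|F^*\nu|\leq Cb^{k-1}$ where $|s|\leq1/2$.
\end{proof}

We add such mappings using the operation $\oplus$ of \cite[Section 3]{Ban}, which is vector addition in the stereographic coordinates centred at $e$. It is regular on $(\s^k\times\s^k)\setminus\{(-e,-e)\}$. On mappings with disjoint supports it induces the addition in cohomotopy.

\begin{proof}[Proof of Theorem \ref{thm_even}]
The mapping $\s^k\to K(\Z,k)$ is $\pi$-finite up to degree $2k-2$. The class $[\omega]$ of Section \ref{sec_lower} is a non-zero multiple of $[\omega_0]$. So Corollaries \ref{lipschitz} and \ref{closed} give
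\[
\Lip\alpha\leq C\big(1+|\alpha^*[\omega_0]|^{1/k}\big)\leq C(\deg\alpha)^{1/2}.
\]
It remains to prove the approximation statement, since it implies the other inequality.

The cohomotopy group $\pi^k(X)$ is finitely generated, and the homomorphism $\alpha\mapsto\alpha^*[\omega_0]$ has finite kernel. The algebraic classes form a subgroup by \cite[Theorem 1.2]{Ban}. Decompose it into cyclic groups, with generators $\alpha_1,\dots,\alpha_r$. Let $f$ be an $L$-Lipschitz mapping in an algebraic class; as before, we may assume that it is smooth. Since $\|f^*\omega_0\|\leq CL^k$, we can write
\[
[f]=\sum_iN_i\alpha_i,\qquad|N_i|\leq CL^k .
\]
Choose an odd integer $b$ with $3\leq b\leq CL^2$ and $b^m>\max_i|N_i|$. Expand $|N_i|$ in base $b$ and split each digit into two numbers which are odd or zero. This expresses $N_i$ as a sum of $2m$ terms, each of which is zero or a product of $m$ odd integers of absolute value at most $b$.

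Put $J:=2mr$. Fix regular mappings $g_1,\dots,g_J$, with $2m$ of them in each class $\alpha_i$, such that at every point of $X$ at most one takes a value outside $V$. To find them, take representatives with disjoint supports, which exist because $\dim X<2k$, and approximate them using \cite[Theorem 1.1]{BK}. They do not depend on $f$.

Let $\psi_1,\dots,\psi_J$ be the mappings of Lemma \ref{selfmaps} whose Brouwer degrees are the terms found above. For a zero term use the constant mapping $e$. The sum $\Phi(y_1,\dots,y_J):=y_1\oplus\dots\oplus y_J$ is regular on the set $W$ of tuples with at most one entry equal to $-e$. Put
\[
f_0:=\Phi(\psi_1\circ g_1,\dots,\psi_J\circ g_J).
\]
Since $\psi_j(V)\subset V$, the argument of $\Phi$ stays in a fixed compact subset of $W$. Thus $f_0$ is regular and homotopic to $f$, and its degree and Lipschitz constant are at most $CL^2$.

The complement of $W$ has codimension $2k\geq k+2$, and $\Phi$ is the identity on each axis through $(e,\dots,e)$. Hence $\Phi^*\omega_0-\sum_j\mathrm{pr}_j^*\omega_0$ is the differential of a fixed form on $W$. Together with Lemma \ref{selfmaps}, this gives
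\[
f_0^*\omega_0=d\eta+\beta,\qquad\|\eta\|,\|\beta\|\leq CL^{2(k-1)}.
\]
The form $f^*\omega_0-\beta$ is exact, and its norm is at most $CL^{2(k-1)}$ because $k\geq2$. Therefore $f^*\omega_0-f_0^*\omega_0$ has a primitive of norm at most $CL^{2(k-1)}$.

For $H=\SO(k)$ we can take the classes $c_i$ to be the Pontryagin classes $p_1,\dots,p_{m-1}$ and the Euler class. On $\s^k$ they are represented by the forms $0$ and $\pm2\omega_0$. Proposition \ref{main} now applies with $\Lambda=CL^2$, and $g\cdot f_0$ is the required approximation.
\end{proof}

\end{document}
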